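\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Coexistence states in serial transfer culture]
{On the coexistence states of competition models in serial transfer culture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns microbial strains that compete for one nutrient in a batch culture which is repeatedly diluted with fresh medium.
Using the fact that the dynamics between two transfers is autonomous, we derive a stability formula built on the values of the growth rates at the switching times, together with a criterion for global convergence.
As a first application, we prove that two different strains with Monod kinetics have at most one coexistence state, that this state attracts all positive orbits, and that bistability is impossible.
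As a second application, we answer a question raised by Smith in 2011: there is no bound on the number of strains that can coexist. For every $n$, every transfer period and every dilution factor, an open set of Monod parameters gives a globally attracting coexistence state of $n$ strains.
We also determine the global dynamics, in a rich medium, of the model of Stewart and Levin and of self-cycling fermentation without decay.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Differential equations have long been used in population biology to decide how many species a single resource can support. In a chemostat with Monod kinetics the generic answer is at most one \cite{Hsu}. Many laboratory populations, however, are maintained by \emph{serial transfer} (see e.g. \cite{Lenski}): the cells grow in a closed flask, and from time to time a fraction of the culture is moved into fresh medium. The same scheme is a basic model of a seasonal environment.

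Between two transfers, the nutrient concentration $S$ and the biomasses $x_1,\dots,x_n$ of the strains obey the autonomous system
\begin{equation}\label{batch}
\frac{dS}{dt}=-\sum_{i=1}^n f_i(S)x_i,\qquad \frac{dx_i}{dt}=f_i(S)x_i,\quad i=1,\dots,n,
\end{equation}
where the constant yields have been absorbed into the $x_i$. We always assume that $f_i\in C^1([0,\infty))$, $f_i(0)=0$ and $f_i'>0$. The standard choice is the Monod kinetics
\begin{equation}\label{monod}
f_i(S)=\frac{m_iS}{K_i+S},\qquad m_i,K_i>0.
\end{equation}
A transfer keeps a fraction $d\in(0,1)$ of the culture and replaces the rest by medium with nutrient concentration $M>0$:
\begin{equation}\label{transfer}
(S,x)\longmapsto\big(dS+(1-d)M,\ dx\big).
\end{equation}
We put $L=-\ln d$ and consider two rules for the moment of transfer.
\begin{itemize}
\item In the \emph{timed protocol}, each cycle lasts a fixed time $T>0$.
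\item In the \emph{threshold protocol}, a cycle starts with $S>\bar S$ and $x\ne0$, and it ends when $S$ has fallen to the fixed level $\bar S\in[0,M)$. For $\bar S=0$ this means that \eqref{transfer} is applied to the limit of the solution as $t\to\infty$.
\end{itemize}
The Poincar\'e map $P$ sends the state at the beginning of one cycle to the state at the beginning of the next. An orbit of $P$ is \emph{positive} if all $x_i>0$, and a fixed point with all $x_i>0$ is a \emph{coexistence state}. A fixed point is \emph{linearly stable} if all eigenvalues of $DP$ there have modulus less than one.

We recall the works closest to ours. Stewart and Levin \cite{SL} in 1973 studied the case in which the nutrient is exhausted in every season. They found that two Monod strains can coexist, one growing faster at high concentrations and the other at low concentrations.

Smith \cite{Smith} in 2011 analyzed the timed protocol, allowing also for a lag phase after each dilution. The question that motivates his paper is \emph{how many strains can coexist in serial transfer culture}. He showed that two strains can, and reported simulations suggesting that more than two may.

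The threshold protocol with $\bar S>0$ is known as nutrient-driven self-cycling fermentation. Competition in this process was studied in 2024 in \cite{SMW}. The authors prove that two species can coexist, give a numerical example with three, and raise the possibility of larger communities.

The underlying ecological mechanism, that fluctuations of one resource may support several consumers with differently shaped growth curves, is due to Armstrong and McGehee \cite{AM} and to Levins \cite{Levins}. Larger communities have been found in related models, by means of trade-offs among lags, growth rates and yields \cite{MS}, several nutrients \cite{Erez}, or an externally imposed resource cycle \cite{BWF}. In \eqref{batch}--\eqref{transfer} there is one nutrient, and its course in time is produced by the competitors themselves. For this model we know of no proof that arbitrarily many strains can coexist. Even for two strains in the timed protocol, we know of no proof that the coexistence state is unique or that the outcome is independent of the inoculum. This paper settles these questions.

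\vskip0.2cm

Our starting point is the approach of Tian, Huang and Zhao \cite{THZ} to scalar piecewise autonomous equations. They eliminate time within each season and express the derivative of the Poincar\'e map through the values of the vector fields at the switching points. For two seasons, a periodic solution then sweeps one interval twice, and its stability is decided by a determinant of these values. System \eqref{batch} is not scalar, and no explicit solution is available. We show that both features nevertheless survive.

Let $n=2$ and $X=x_1+x_2$. All fixed points lie on the invariant plane $\Pi=\{S+X=M\}$, and we denote by $Q$ the restriction of $P$ to $\Pi$. In the variables $\tau=\ln X$ and $z=x_1/X$, system \eqref{batch} on $\Pi$ gives
\begin{equation}\label{scalar}
\frac{dz}{d\tau}=z(1-z)v,\qquad v=\frac{f_1(S)-f_2(S)}{F},\qquad F=zf_1(S)+(1-z)f_2(S),
\end{equation}
where $S=M-e^\tau$ and $dt=d\tau/F$. An interval $[a,a+L]$ with $a+L<\ln M$ will be called a \emph{window}. A \emph{loop} on this window is a solution of \eqref{scalar} with $z(a)=z(a+L)\in[0,1]$. The loop is \emph{interior} if $0<z<1$, and its \emph{duration} is $\int_a^{a+L}d\tau/F$. Thus the coexistence states of the timed protocol are the interior loops of duration $T$.

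For an interior loop, let $S_0,F_0$ and $S_1,F_1$ be the values of $S,F$ at $\tau=a$ and at $\tau=a+L$, respectively. Define
\begin{equation}\label{EC}
E(\tau)=\exp\Big(-\int_a^\tau z(1-z)v^2\,d\tau'\Big),\qquad
\mathcal C(S)=\begin{vmatrix}1&f_1(S)&f_2(S)\\1&f_1(S_0)&f_2(S_0)\\1&f_1(S_1)&f_2(S_1)\end{vmatrix},
\end{equation}
and
\begin{equation}\label{J}
J=\oint\frac{\mathcal C(S)E}{F}\,dz,
\end{equation}
where $\oint(\cdot)\,dz$ stands for $\int_a^{a+L}(\cdot)\frac{dz}{d\tau}\,d\tau$. Our first result is the following stability formula.

\begin{theorem}\label{thm:formula}
At a coexistence state of the timed protocol with $n=2$,
\[
\det DQ=\frac{F_1}{F_0}\,E(a+L),\qquad \det(I-DQ)=\frac{J}{F_0}.
\]
The state is linearly stable if $J>0$, and it is a saddle if $J<0$.
\end{theorem}

At a fixed point of the timed protocol, the growth exponent of strain $i$ is
\[
\lambda_i=\int_0^Tf_i(S(t))\,dt-L.
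\]
It vanishes for each strain that is present. As usual, the fixed point is called \emph{saturated} if $\lambda_i\le0$ for all $i$. Strain $i$ is \emph{viable} if $Tf_i(M)>L$. A strain which is not viable is absent from every fixed point.

\begin{theorem}\label{thm:criterion}
Consider the timed protocol with two viable strains. Suppose that $f_1/f_2$ is monotone on $(0,M)$ and takes the value $1$ at most once. If $J>0$ for every interior loop on every window, then there is exactly one saturated fixed point, and it attracts every positive orbit.
\end{theorem}

These results suggest a way to proceed. One first eliminates time, so that a cycle is described by the frequencies of the strains and by the two switching values of the nutrient. For two strains, one then finds the sign of $J$ by comparing the two passages of a loop through the same frequency. Application 1 below uses both steps. Application 2 combines the first step with an entropy estimate.

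\subsection*{Application 1}
The first application is the complete dynamics of two Monod strains. A viable strain $i$, cultured alone, has a unique nonzero fixed point $e_i$ (Lemma \ref{lem:planar}). Let $\Lambda_1$ be the growth exponent of strain $1$ at $e_2$, and let $\Lambda_2$ be that of strain $2$ at $e_1$.

\begin{theorem}\label{thm:two}
Consider the timed protocol with two viable Monod strains such that $(m_1,K_1)\ne(m_2,K_2)$. There is at most one coexistence state, and it is linearly stable when it exists. It exists if and only if $\Lambda_1>0$ and $\Lambda_2>0$. The limit of every positive orbit is given in Table \ref{table}.
\end{theorem}

\begin{table}[!ht]
\centering
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & $\Lambda_2>0$ & $\Lambda_2\le0$\\ \hline
$\Lambda_1>0$ & the coexistence state & $e_1$\\ \hline
$\Lambda_1\le0$ & $e_2$ & this case never occurs\\ \hline
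\end{tabular}
\vskip0.2cm
\caption{The outcome of competition between two Monod strains.}\label{table}
\end{table}

No smallness condition is imposed on $d$, $T$, $M$ or the kinetic parameters. The theorem is not a consequence of monotonicity and concavity alone: in the Appendix we construct strictly concave kinetics with a coexistence state of saddle type.

\subsection*{Application 2}
The second application deals with any number of strains. We begin with the threshold protocol, which contains the model of \cite{SL} and the model of \cite{SMW} without decay. The \emph{composition} of a state is the point $x/\sum_ix_i$ of the simplex $\Sigma=\{z\in\mathbb R^n: z_i\ge0,\ \sum_iz_i=1\}$.

\begin{theorem}\label{thm:threshold}
Let $n\ge2$, $d\in(0,1)$ and $\bar S\ge0$, and let $K_1,\dots,K_n>0$ be distinct. There is $M_0$ such that, for every $M\ge M_0$, the threshold protocol with kinetics \eqref{monod} has the following properties.
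\begin{itemize}
\item[(i)] For every $m\in(0,\infty)^n$, all positive orbits converge to one and the same fixed point.
\item[(ii)] For every $z^*$ in the interior of $\Sigma$, there is $m\in(0,\infty)^n$ for which this fixed point is a linearly stable coexistence state of composition $z^*$.
\end{itemize}
\end{theorem}

From this we obtain the answer to Smith's question.

\begin{theorem}\label{thm:many}
Let $n\ge2$, $d\in(0,1)$, $T>0$ and $M>0$ be arbitrary. There is a nonempty open set of Monod parameters $(m,K)\in(0,\infty)^{2n}$ for which the timed protocol has a linearly stable coexistence state attracting every positive orbit.
\end{theorem}

Thus the number of coexisting strains is unbounded, and neither lags nor an exact trade-off between parameters is needed. The open set that we construct is small, since the $m_i$ are close to each other in ratio. We do not classify the dynamics of three or more strains in a poor medium, nor that of strains with unequal lags.

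Section 2 collects the auxiliary facts that we need. Theorems \ref{thm:formula} and \ref{thm:criterion} are proved in Section 3, and the results of the two applications in Section 4. Section 5 is the Appendix.

\section{Preliminaries}

We first reduce the model to an equation for the composition, and then record some standard properties of the case $n=2$. The terms of an orbit of $P$ are labeled by a superscript $k$.

\subsection{Elimination of time}
Let $X=\sum_ix_i$, $z=x/X$, $Z=S+X$ and $F=\sum_iz_if_i(S)$. The total $Z$ is constant along \eqref{batch}, and \eqref{transfer} replaces it by $dZ+(1-d)M$. Hence
\begin{equation}\label{total}
Z^k-M=d^k(Z^0-M).
\end{equation}
In particular, all orbits are bounded and their limit points lie in $\Pi=\{Z=M\}$. At a fixed point, the eigenvalues of $DP$ are $d$ and those of its restriction to $\Pi$.

Since $dX/dt=FX$, we can use $\tau=\ln X$ as the independent variable. This gives
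\begin{equation}\label{freq}
\frac{dz_i}{d\tau}=z_iq_i,\qquad q_i=\frac{f_i(S)}{F}-1,\qquad \frac{dt}{d\tau}=\frac1F,\qquad S=Z-e^\tau .
\end{equation}
A transfer leaves $z$ unchanged and subtracts $L$ from $\tau$.

For $n=2$ and $Z=M$, equation \eqref{freq} is \eqref{scalar} with $z=z_1$. The fixed points of the timed protocol with $x\neq0$ correspond to the loops of duration $T$, and their growth exponents are
\begin{equation}\label{exponent}
\lambda_i=\int_a^{a+L}\Big(\frac{f_i}{F}-1\Big)d\tau .
\end{equation}
We call a loop of any duration saturated if both numbers \eqref{exponent} are nonpositive. Every interior loop is saturated, because both numbers then vanish.

\begin{lemma}\label{lem:sat}
If a positive orbit of the timed protocol converges, then its limit is a saturated fixed point.
\end{lemma}

\begin{proof}
The limit is fixed, and $x_i^{k+1}/x_i^k\to e^{\lambda_i}$. Since $x_i^k$ is bounded, $\lambda_i\le0$.
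\end{proof}

\subsection{Planar competitive maps}
Let $n=2$ and consider the timed protocol. We identify the states in $\Pi$ with the points of the triangle $\Omega=\{x_1,x_2\ge0,\ x_1+x_2\le M\}$. Write $x\preceq y$ if $x_1\le y_1$ and $x_2\ge y_2$. The argument for statement (ii) below is that of de Mottoni and Schiaffino \cite{dMS}.

\begin{lemma}\label{lem:planar}
The map $Q:\Omega\to\Omega$ has the following properties.
\begin{itemize}
\item[(i)] It preserves the order $\preceq$, and $\operatorname{tr}DQ\ge0$.
\item[(ii)] Each of its orbits converges.
\item[(iii)] If strain $i$ is viable, then $Q$ has a unique nonzero fixed point $e_i$ on the $x_i$-axis. This point attracts uniformly each compact subset of that axis in $\Omega\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
On the convex set $\Omega$, the system $dx_i/dt=f_i(M-x_1-x_2)x_i$ has a Jacobian with nonpositive off-diagonal entries. It therefore becomes cooperative if we reverse either the sign of $x_2$ or the direction of time. The flow of a cooperative system on a convex set preserves the componentwise order and has a nonnegative derivative matrix (Kamke's theorem, see \cite{SmithBook}). This proves (i). It also shows that $Q(x)\le Q(y)$ componentwise implies $x\le y$ componentwise.

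If two consecutive terms of an orbit are comparable for $\preceq$, then by (i) both coordinates are monotone from there on. Otherwise, for each $k$, the two components of $x^{k+1}-x^k$ are nonzero and of the same sign. By the implication just noted, this sign does not depend on $k$. So the orbit converges in both cases, which is (ii).

On the $x_i$-axis, $Q$ is an increasing scalar map. The ratio
\[
\frac{Q(x_i)}{x_i}=d\exp\int_0^Tf_i\big(M-x_i(t)\big)\,dt
\]
decreases strictly from $de^{Tf_i(M)}>1$ to $d<1$ as $x_i$ runs from $0$ to $M$. This gives (iii).
\end{proof}

\section{Proofs of Theorems \ref{thm:formula} and \ref{thm:criterion}}

Throughout this section $n=2$. The first subsection is local, and the second passes from the sign of $J$ to the global dynamics.

\subsection{The derivative of the Poincar\'e map and the switching values}
For $0<z<1$ put $u=\ln\big(z/(1-z)\big)$. Then \eqref{scalar} reads $du/d\tau=v$, and
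\begin{equation}\label{partials}
\frac{\partial v}{\partial u}=-z(1-z)v^2,\qquad
\frac{\partial}{\partial u}\frac1F=-\frac{z(1-z)v}{F}.
\end{equation}
Hence $E(\tau)=\partial u(\tau)/\partial u(a)$, and $dE=-vE\,dz$ along a solution. For an interior loop we denote by $v_0,v_1$ the values of $v$ at $\tau=a$ and $\tau=a+L$, and we set
\[
\mu=E(a+L),\qquad B=\oint\frac EF\,dz .
\]

\begin{lemma}\label{lem:J}
Every interior loop satisfies
\[
J=(F_0-F_1)(1-\mu)+F_0F_1(v_0-v_1)B .
\]
\end{lemma}

\begin{proof}
Let $z_0=z(a)=z(a+L)$, $\Delta_i=f_i(S_0)-f_i(S_1)$ and
\[
\delta=f_1(S_0)f_2(S_1)-f_1(S_1)f_2(S_0).
\]
Because $z$ has the same value at both ends of the window,
\[
F_0-F_1=z_0\Delta_1+(1-z_0)\Delta_2,\qquad F_0F_1(v_0-v_1)=\delta .
\]
Moreover $1-\mu=\oint vE\,dz$. So the right-hand side in the lemma equals
\[
\oint\big[(F_0-F_1)(f_1-f_2)+\delta\big]\frac EF\,dz .
\]
Expanding the determinant in \eqref{EC} gives
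\begin{equation}\label{Cexp}
\mathcal C=\delta+\Delta_2f_1-\Delta_1f_2 .
\end{equation}
Therefore
\begin{align*}
(F_0-F_1)(f_1-f_2)+\delta-\mathcal C
&=(\Delta_1-\Delta_2)\big(z_0f_1+(1-z_0)f_2\big)\\
&=(\Delta_1-\Delta_2)\big(1-(z-z_0)v\big)F .
\end{align*}
This difference contributes nothing to the integral, since $\big(1-(z-z_0)v\big)E\,dz$ is the differential of $(z-z_0)E$, which vanishes at both ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We use $(\tau,u)$ as coordinates on $\Pi$. In these coordinates the transfer is a translation, and \eqref{batch} is the autonomous vector field $Y=F\cdot(1,v)$. Let $Y_0$ and $Y_1$ be the values of $Y$ at the beginning and at the end of the cycle. An autonomous flow carries its vector field to itself, so
\[
DQ\,Y_0=Y_1 .
\]
This is the planar form of the discrete derivative formula in \cite[Theorem 1.1]{THZ}.

Next let $\mathbf e=(0,1)$ and increase $u(a)$ by $h$. By \eqref{partials}, and up to terms $o(h)$, the new solution reaches the line $\tau=a+L$ at time $T-Bh$ with $u$ increased by $\mu h$. It then follows the field $Y$ for the remaining time $Bh$. Consequently $DQ\,\mathbf e=\mu\mathbf e+BY_1$.

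We have $Y_1=b_1Y_0+b_2\mathbf e$ with $b_1=F_1/F_0$ and $b_2=F_1(v_1-v_0)$. In the basis $(Y_0,\mathbf e)$ this gives
\[
DQ=\begin{pmatrix}b_1&Bb_1\\ b_2&\mu+Bb_2\end{pmatrix}.
\]
Thus $\det DQ=b_1\mu$. By Lemma \ref{lem:J},
\[
\det(I-DQ)=(1-b_1)(1-\mu)-Bb_2=J/F_0 .
\]

Since $S_1<S_0$ and $0<\mu\le1$, we have $0<\det DQ<1$. Also $\operatorname{tr}DQ\ge0$ by Lemma \ref{lem:planar}, so the characteristic polynomial is positive at $-1$. If it is positive at $1$ as well, both roots lie in the open unit disk. If it is negative at $1$, one root is larger than $1$ and the other lies in $(0,1)$.
\end{proof}

\subsection{Uniqueness and global attraction}
In this subsection the hypotheses of Theorem \ref{thm:criterion} are in force. We label the strains so that $f_1/f_2$ is nondecreasing in $S$.

\begin{lemma}\label{lem:window}
Each window $[a,a+L]$ carries exactly one saturated loop. Its duration $\mathcal T(a)$ is a strictly increasing function of $a$.
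\end{lemma}

\begin{proof}
Put
\[
I_1(a)=\int_a^{a+L}\Big(\frac{f_1}{f_2}-1\Big)d\tau,\qquad
I_2(a)=\int_a^{a+L}\Big(\frac{f_2}{f_1}-1\Big)d\tau .
\]
By \eqref{exponent}, the loop $z\equiv0$ is saturated exactly when $I_1\le0$, and the loop $z\equiv1$ exactly when $I_2\le0$.

Consider the displacement $u(a+L)-u(a)$ as a function of $u(a)$. Its derivative is $E(a+L)-1$, which is negative because $v$ has at most one zero. Its limits at $-\infty$ and $+\infty$ are $I_1$ and $-I_2$. It follows that $I_1+I_2>0$, that there is at most one interior loop, and that there is one exactly when $I_1>0$ and $I_2>0$. This proves the first assertion.

The pairs $(a,z(a))$ that give saturated loops form a closed subset of $(-\infty,\ln M-L)\times[0,1]$. By uniqueness, $z(a)$ depends continuously on $a$, and so does $\mathcal T$. The function $I_1$ is nonincreasing and $I_2$ is nondecreasing. Hence the range of $a$ splits into at most three consecutive intervals, on which the saturated loop is $z\equiv1$, interior, and $z\equiv0$, in this order. On the first and the last of them, $\mathcal T(a)=\int_a^{a+L}d\tau/f_i(M-e^\tau)$ for a fixed $i$, and this is strictly increasing.

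On the middle interval, the interior loop $u(\tau;a)$ is of class $C^1$ in $a$ by the implicit function theorem. By \eqref{partials}, $\partial_au(\tau;a)=wE(\tau)$ for some number $w$. Differentiating the identity $u(a+L;a)=u(a;a)$ gives $v_1+w\mu=v_0+w$. Using \eqref{partials} once more, and then Lemma \ref{lem:J}, we find
\[
\mathcal T'(a)=\frac1{F_1}-\frac1{F_0}-wB
=\frac1{F_1}-\frac1{F_0}+\frac{(v_0-v_1)B}{1-\mu}
=\frac{J}{F_0F_1(1-\mu)}>0 .
\]
The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The fixed point $x=0$ is not saturated, because the strains are viable. Any other saturated fixed point is a saturated loop with $\mathcal T(a)=T$. By Lemma \ref{lem:window} there is at most one. By Lemmas \ref{lem:sat} and \ref{lem:planar}, every positive orbit in $\Pi$ converges to a saturated fixed point. So there is exactly one such point $e^*$, and it attracts all positive orbits in $\Pi$.

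Now take an arbitrary positive orbit, and let $\omega$ be its limit set. Then $\omega$ is a compact subset of $\Omega$ with $Q(\omega)=\omega$. By viability there is $\eta>0$ such that $X^{k+1}\ge(1+\eta)X^k$ whenever $X^k\le\eta$ and $|Z^k-M|\le\eta$. Since $X^{k+1}\ge dX^k$ always holds, $\liminf X^k\ge d\eta$. Thus $0\notin\omega$. We distinguish two cases.

\vskip0.1cm
\noindent{\em Case 1}: $\omega$ lies in the union of the two axes.

By Lemma \ref{lem:planar}(iii) and invariance, $\omega\subseteq\{e_1,e_2\}$. All limit points are then fixed, so the distance between consecutive terms tends to zero. As $\omega$ is finite, the orbit converges. Its limit is $e^*$ by Lemma \ref{lem:sat}.

\vskip0.1cm
\noindent{\em Case 2}: $\omega$ contains a point with $x_1,x_2>0$.

Then $e^*\in\omega$. Let $R\subset\Omega$ be the intersection of the closed quadrant with a small closed square centered at $e^*$. The least and the greatest point of $R$ for $\preceq$ are either positive or on the same axis as $e^*$, so both are attracted to $e^*$. By monotonicity, $Q^k(R)$ shrinks uniformly to $e^*$.

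Choose $l$ such that $Q^l(R)$ lies in the interior of $R$ relative to the quadrant. By continuity, $x^k\in R$ implies $x^{k+l}\in R$ as soon as $Z^k$ is close enough to $M$. Since $e^*\in\omega$, there is $k$ with $x^{k+jl}\in R$ for all $j\ge0$. Hence $\omega\subseteq\bigcup_{j=0}^{l-1}Q^j(R)$. Applying high powers of $Q$ to this inclusion gives $\omega=\{e^*\}$.
\end{proof}

\section{Applications to strains with Monod kinetics}

In this section the kinetics is always given by \eqref{monod}.

\subsection{Application 1}
The main task is to verify the hypothesis on $J$ in Theorem \ref{thm:criterion}.

\begin{proposition}\label{prop:J}
For two Monod strains with $(m_1,K_1)\ne(m_2,K_2)$, every interior loop has $J>0$.
\end{proposition}

\begin{proof}
We argue in four steps.

\vskip0.2cm
\textbf{Step 1:} Normalize the equation and split the loop into two passages.

Since $z$ returns to its initial value, $f_1-f_2$ changes sign at some $S_*\in(S_1,S_0)$. In particular $K_1\ne K_2$. We may assume that $K_1>K_2$, as $J$ is unchanged when the strains are interchanged. A change of the units of concentration and time multiplies $J$ by a positive number, so we may also assume that $S_*=1$ and $f_1(1)=f_2(1)=1$. With $s=S-1$ we then have
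\[
f_i=\frac{S}{W_i},\qquad W_i=1+\theta_is,\qquad \theta_i=\frac1{1+K_i},\qquad 0<\theta_1<\theta_2<1 .
\]
Along the loop, $s$ decreases from $s_0=S_0-1>0$ to $s_1=S_1-1\in(-1,0)$. The total biomass is $X=X_*-s>0$, where $X_*=M-1>0$.

We replace $z$ by $\theta=z\theta_2+(1-z)\theta_1$, and put
\[
W=1+\theta s,\qquad \beta=(\theta-\theta_1)(\theta_2-\theta).
\]
Note that $W>0$ and $0<\beta<\theta(1-\theta)$. Direct substitution gives $F=SW/(W_1W_2)$ and $v=(\theta_2-\theta_1)s/W$. Since $d\tau=-ds/X$, we obtain
\begin{equation}\label{theta}
\frac{d\theta}{ds}=-\frac{\beta s}{XW},\qquad \frac{dE}{E}=-\frac{s\,d\theta}{W}.
\end{equation}
Thus $\theta$ increases from its initial value $\theta_0$ to a maximum $\theta^*$ while $s>0$, and it returns to $\theta_0$ while $s<0$. On each passage we regard all quantities as functions of $\theta\in[\theta_0,\theta^*)$. We mark the first passage by the subscript $+$ and the second by $-$, so that $s_+>0>s_-$.

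By \eqref{Cexp}, $\mathcal CW_1W_2$ is a polynomial in $s$ of degree at most two. It vanishes at $s_0$ and $s_1$. At $s=-1$ it has the sign of $\delta$, and $\delta>0$ because $f_1/f_2$ is strictly increasing. Hence
\[
\mathcal CW_1W_2=-\gamma N(s),\qquad N(s)=(s_0-s)(s-s_1),
\]
with a constant $\gamma>0$. Formula \eqref{J} becomes
\begin{equation}\label{Jmonod}
J=\frac{\gamma}{\theta_2-\theta_1}\int_{\theta_0}^{\theta^*}
\left[\Big(\frac{N}{W^2}\cdot\frac{EW}{S}\Big)_{-}-\Big(\frac{N}{W^2}\cdot\frac{EW}{S}\Big)_{+}\right]d\theta .
\end{equation}
Both factors $N/W^2$ and $EW/S$ are positive for $\theta_0<\theta<\theta^*$. We show that each is larger on the second passage.

\vskip0.2cm
\textbf{Step 2:} Compare the factors $EW/S$.

By \eqref{theta},
\[
d\ln\frac{EW}{S}=-\frac{s\,d\theta}{W}+\frac{s\,d\theta+\theta\,ds}{W}-\frac{ds}{S}=-\frac{1-\theta}{WS}\,ds .
\]
As $s$ decreases, $EW/S$ increases strictly along the whole loop. Therefore
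\begin{equation}\label{factor1}
(EW/S)_->(EW/S)_+ .
\end{equation}

\vskip0.2cm
\textbf{Step 3:} Prove that the function $H=|s|W/X$ satisfies
\begin{equation}\label{H}
H_+>H_-\quad\text{on }[\theta_0,\theta^*).
\end{equation}

We have $|s_-|<1$, $W_-<1<W_+$ and $X_+<X_*<X_-$. If $s_+\ge1$, these inequalities give $H_+>1/X_*>H_-$. The remaining values of $\theta$, where $s_+<1$, form an interval with right endpoint $\theta^*$. On either passage, \eqref{theta} yields
\[
-\beta\frac{ds}{d\theta}=\frac{XW}{s},\qquad
-\beta\frac{dW}{d\theta}=\frac{\theta XW}{s}-\beta s,\qquad
-\beta\frac{dX}{d\theta}=-\frac{XW}{s}.
\]
Using $\theta s=W-1$, we get
\[
-\frac\beta2\,\frac{d(H^2)}{d\theta}=\Gamma,\qquad
\Gamma:=\frac{W^2(2W-1)}{X}+\frac{sW(W^2-\beta s^2)}{X^2}.
\]

If $0<s<1$, then $W>1$ and $\beta s^2<1$. So $\Gamma_+>1/X_*$ on the interval in question.

If $-1<s<0$, then $\theta|s|=1-W$ and $(1-\theta)|s|<W$. It follows that $\beta s^2\le\theta(1-\theta)s^2\le(1-W)W$, that is, $W^2-\beta s^2\ge W(2W-1)$. Multiplying by $sW<0$, we obtain on the second passage
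\[
\Gamma\le\frac{W^2(2W-1)(X+s)}{X^2}=\frac{W^2(2W-1)X_*}{X^2}<\frac1{X_*}.
\]

Hence $H_+^2-H_-^2$ is strictly decreasing on that interval. It tends to $0$ as $\theta\to\theta^*$, so it is positive there. This proves \eqref{H}.

\vskip0.2cm
\textbf{Step 4:} Compare the factors $N/W^2$.

Fix a level $\sigma\in(\theta_0,\theta^*)$, and define
\[
\phi(s)=\frac{s}{1+\sigma s},\qquad
\Phi(\theta)=\phi(s_+(\theta))+\phi(s_-(\theta)),\qquad \theta_0\le\theta\le\sigma .
\]
For these $\theta$ we have $0<1+\sigma s_-\le W_-$ and $1+\sigma s_+\ge W_+$. By \eqref{theta} and \eqref{H},
\[
\beta\,\Phi'(\theta)=\frac{X_-W_-}{|s_-|(1+\sigma s_-)^2}-\frac{X_+W_+}{s_+(1+\sigma s_+)^2}
\ge\frac1{H_-}-\frac1{H_+}>0 .
\]
Thus $\Phi(\sigma)>\Phi(\theta_0)=\phi(s_0)+\phi(s_1)$. On the other hand,
\[
\frac{N(s)}{(1+\sigma s)^2}=(1+\sigma s_0)(1+\sigma s_1)\big(\phi(s_0)-\phi(s)\big)\big(\phi(s)-\phi(s_1)\big).
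\]
We evaluate this at $s_-(\sigma)$ and at $s_+(\sigma)$, and subtract. At the level $\theta=\sigma$ the result is
\[
\Big(\frac N{W^2}\Big)_--\Big(\frac N{W^2}\Big)_+
=(1+\sigma s_0)(1+\sigma s_1)\big(\phi(s_+)-\phi(s_-)\big)\big(\Phi(\sigma)-\Phi(\theta_0)\big)>0 .
\]
Together with \eqref{factor1}, this shows that the integrand in \eqref{Jmonod} is positive on $(\theta_0,\theta^*)$. Hence $J>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The ratio $f_1/f_2$ is either strictly monotone or a constant different from $1$. By Proposition \ref{prop:J} and Theorem \ref{thm:criterion}, there is exactly one saturated fixed point, and it attracts all positive orbits. The point $e_1$ is saturated exactly when $\Lambda_2\le0$, and $e_2$ exactly when $\Lambda_1\le0$. Every coexistence state is saturated, and the origin is not. This gives the existence and uniqueness statements and Table \ref{table}. Linear stability follows from Theorem \ref{thm:formula}.
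\end{proof}

\subsection{Application 2}
Let $n$, $d$, $\bar S$ and $K_1,\dots,K_n$ be as in Theorem \ref{thm:threshold}. From now on $z$ denotes a point of $\Sigma$. For Monod kinetics the functions in \eqref{freq} are
\begin{equation}\label{q}
q_i(S,z)=\frac{m_i/(K_i+S)}{\sum_jz_jm_j/(K_j+S)}-1 .
\end{equation}
They are smooth up to $S=0$, and they depend on $m$ only through its ratios.

Consider a cycle with total $Z$ and initial composition $z$, during which the nutrient falls from $S_0$ to $S_1$. By \eqref{freq}, it replaces $z_i$ by $z_ie^{G_i}$, where
\begin{equation}\label{G}
G_i(z;Z,S_0,S_1)=\int_{S_1}^{S_0}q_i\big(S,z(S)\big)\frac{dS}{Z-S}
\end{equation}
and $z(S)$ is the solution with $z(S_0)=z$. The function $G$ is smooth in all its arguments and in $(m,K)$ for $z\in\Sigma$ and $0\le S_1\le S_0<Z$. It satisfies
\begin{equation}\label{norm}
\sum_iz_ie^{G_i}=1 .
\end{equation}

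In the threshold protocol, every cycle after the first starts with $S=\hat S:=d\bar S+(1-d)M$. We abbreviate $G(z;M,\hat S,\bar S)$ to $G(z)$. Integrals with respect to $\tau$ are taken over the corresponding interval, which has length $L$. Put
\[
\varepsilon=M^{-2/3}.
\]
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $n,d,\bar S,K$, and ``large $M$'' refers to a bound that depends only on these data. For large $M$ we have $\hat S\ge\bar S+1$, and $dM/2\le M-S\le M$ on $[\bar S,\hat S]$. Hence, as $M\to\infty$,
\begin{equation}\label{sizes}
\int\frac{d\tau}{1+S}\le\frac{C\ln M}{M}=o(\varepsilon),\qquad
\int\frac{d\tau}{(1+S)^2}\le\frac CM,\qquad \varepsilon^2=o\Big(\frac1M\Big).
\end{equation}

We first treat strains whose maximal growth rates are nearly equal.

\begin{lemma}\label{lem:mono}
Let $M$ be large and $|m_i-1|\le\varepsilon$ for all $i$. Then, for all $z,\tilde z\in\Sigma$,
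\begin{gather*}
|G(z)|\le C\varepsilon,\qquad |G(z)-G(\tilde z)|\le C\varepsilon|z-\tilde z|,\\
\big\langle z-\tilde z,\,G(z)-G(\tilde z)\big\rangle\le-\frac cM|z-\tilde z|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The ratios $f_j/f_i$ are bounded away from $0$ and $\infty$, and they equal $1+O\big(\varepsilon+(1+S)^{-1}\big)$. So $|q|\le C\big(\varepsilon+(1+S)^{-1}\big)$ for all $z\in\Sigma$. By \eqref{sizes}, along every solution,
\begin{equation}\label{qint}
\int|q|\,d\tau\le C\varepsilon,\qquad \int|q|^2\,d\tau\le\frac CM .
\end{equation}
This gives the first estimate.

Let $\zeta\in\mathbb R^n$ satisfy $\sum_i\zeta_i=0$. By \eqref{q}, the derivative of $q_i$ with respect to $z$ in the direction $\zeta$ is $-(1+q_i)\langle q,\zeta\rangle$. Let $\xi(\tau)$ be the derivative of the solution of \eqref{freq} with respect to its initial value, in the direction $\zeta$. Then $\sum_i\xi_i=0$ and
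\[
\frac{d\xi_i}{d\tau}=q_i\xi_i-z_i(1+q_i)\langle q,\xi\rangle .
\]
So $|d\xi/d\tau|\le C|q||\xi|$, and Gronwall's inequality gives $|\xi(\tau)-\zeta|\le C\varepsilon|\zeta|$. Moreover,
\[
DG_i(z)\zeta=-\int(1+q_i)\langle q,\xi\rangle\,d\tau .
\]
With \eqref{qint} this implies $|DG(z)\zeta|\le C\varepsilon|\zeta|$, and hence the second estimate. Using $\sum_i\zeta_i=0$, it also implies
\[
\langle\zeta,DG(z)\zeta\rangle=-\int\langle q,\zeta\rangle\langle q,\xi\rangle\,d\tau
\le-\int\langle q,\zeta\rangle^2d\tau+\frac{C\varepsilon}{M}|\zeta|^2 .
\]

In the last integral we keep only the part with $\bar S\le S\le\bar S+1$. The denominator in \eqref{q} is bounded, and the functions $1/(K_i+S)$ are linearly independent because the $K_i$ are distinct. Thus
\[
\int\langle q,\zeta\rangle^2d\tau\ge\frac1{CM}\int_{\bar S}^{\bar S+1}\Big(\sum_i\frac{m_i\zeta_i}{K_i+S}\Big)^2dS\ge\frac{2c}{M}|\zeta|^2 .
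\]
For large $M$ we conclude that $\langle\zeta,DG(z)\zeta\rangle\le-c|\zeta|^2/M$. Integration along the segment from $\tilde z$ to $z$ gives the third estimate.
\end{proof}

\begin{lemma}\label{lem:entropy}
Under the assumptions of Lemma \ref{lem:mono}, there is $z^*\in\Sigma$ with
\begin{equation}\label{KKT}
G_i(z^*)\le0\quad\text{and}\quad z_i^*G_i(z^*)=0\quad\text{for all }i.
\end{equation}
Every such point satisfies
\begin{equation}\label{drop}
\langle z^*,G(z)\rangle\ge\frac cM|z-z^*|^2\quad\text{for all }z\in\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
Consider the map that sends $z$ to the point of $\Sigma$ nearest to $z+G(z)$. By Brouwer's theorem it has a fixed point $z^*$, and then $\langle z-z^*,G(z^*)\rangle\le0$ for all $z\in\Sigma$. This means that $G_i(z^*)=\max_jG_j(z^*)$ whenever $z_i^*>0$. By \eqref{norm} the maximum is $0$, so \eqref{KKT} holds.

Now let $z^*$ be any point satisfying \eqref{KKT}, and write $G=G(z)$ and $G^*=G(z^*)$. For large $M$, all components of these vectors have modulus at most $1/2$. In particular $2(G_i^*)^2\le-G_i^*$. From \eqref{norm} and the inequality $e^y\le1+y+y^2$ for $|y|\le1$, we get
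\[
\langle z,G\rangle\ge-\sum_iz_iG_i^2\ge-2|G-G^*|^2-2\sum_iz_i(G_i^*)^2\ge-2|G-G^*|^2+\langle z,G^*\rangle .
\]
Since $\langle z^*,G^*\rangle=0$, Lemma \ref{lem:mono} gives
\[
\langle z^*,G\rangle=\langle z,G-G^*\rangle-\langle z-z^*,G-G^*\rangle\ge\Big(\frac cM-C\varepsilon^2\Big)|z-z^*|^2 .
\]
By \eqref{sizes}, this is \eqref{drop} with a smaller constant $c$.
\end{proof}

We shall use the entropy that is familiar from replicator dynamics \cite{HS},
\[
V(z)=-\sum_{i:\,z_i^*>0}z_i^*\ln z_i\ge0 .
\]
By \eqref{G}, one cycle changes $V$ by $-\langle z^*,G\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We take $M$ so large that Lemmas \ref{lem:mono} and \ref{lem:entropy} apply to every nonempty subset of the strains. For a single strain they are trivial.

(i) After relabeling and rescaling, $m_1=\max_im_i=1$. Fix a positive orbit. We first show that the frequency of each strain with $m_i<1-\varepsilon$ tends to zero geometrically.

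Choose $\kappa>0$ such that $(K_j+S)/(K_i+S)\le1+\kappa/(1+S)$ for all $i,j$ and $S\ge0$, and put $b=1/(2+2\kappa)$. Then
\[
2bm_i\le\frac{f_i}{f_1}\le m_i\Big(1+\frac{\kappa}{1+S}\Big),\qquad \frac{f_1}{F}\ge2b .
\]
By \eqref{freq},
\[
\frac{d}{d\tau}\ln\frac{z_1}{z_i}=\frac{f_1}{F}\Big(1-\frac{f_i}{f_1}\Big).
\]
If $m_i\le b$, this derivative is at least $b$. The increment of $\tau$ in a cycle tends to $L$, so $z_i\to0$, uniformly within the cycles. Throughout all late cycles, therefore, the strains with $m_j>b$ make up at least half of the biomass, and $F/f_1\ge b^2$. In these cycles each strain with $m_i<1-\varepsilon$ satisfies
\[
\frac{d}{d\tau}\ln\frac{z_1}{z_i}\ge\frac{f_1}{F}\Big(\varepsilon-\frac{\kappa}{1+S}\Big)\ge2b\varepsilon-\frac{\kappa}{b^2(1+S)} .
\]
For large $M$, the integral of the right-hand side over a cycle with $Z=M$ is at least $bL\varepsilon$, by \eqref{sizes}. This integral is continuous in $Z$, and $Z^k\to M$. So $z_i^k\to0$ geometrically, as claimed.

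Apply Lemma \ref{lem:entropy} to the strains with $m_i\ge1-\varepsilon$. It gives a point $z^*$ on the corresponding face of $\Sigma$, which does not depend on the orbit. The distance from $z^k$ to this face and the difference $Z^k-M$ both decay geometrically, and $G$ is smooth. Hence \eqref{drop} gives
\[
V(z^{k+1})-V(z^k)\le-\frac cM|z^k-z^*|^2+r_k,\qquad \sum_k|r_k|<\infty .
\]
Since $V\ge0$, the series $\sum_k|z^k-z^*|^2$ converges. Thus the orbit tends to the fixed point with $S=\hat S$ and $x=(M-\hat S)z^*$.

(ii) Let $z^*$ be an interior point of $\Sigma$. We look for $m$ of the form $m_n=1$ and $m_i=1+\nu_i$ for $i<n$, with $\nu\in[-\varepsilon,\varepsilon]^{n-1}$. Then
\[
q_i-q_n=\Big(\frac{f_i}{f_n}-1\Big)(1+q_n)=\nu_i+O\Big(\varepsilon^2+\frac1{1+S}\Big).
\]
By \eqref{sizes}, $G_i(z^*)-G_n(z^*)=L\nu_i+o(\varepsilon)$, uniformly in $\nu$ and $z^*$. For large $M$, the continuous map
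\[
\nu\longmapsto\Big(\nu_i-\frac{G_i(z^*)-G_n(z^*)}{L}\Big)_{i<n}
\]
therefore sends the cube $[-\varepsilon,\varepsilon]^{n-1}$ into itself. At a fixed point of this map all $G_i(z^*)$ are equal, and by \eqref{norm} they vanish. For this $m$ we have a coexistence state of composition $z^*$. It is itself a positive orbit, so it is the common limit in (i).

It remains to prove linear stability. Let $\Psi(z)=(z_ie^{G_i(z)})_i$. By \eqref{drop},
\[
V(\Psi(z))-V(z)\le-\frac cM|z-z^*|^2 .
\]
On $\Sigma$, the function $V$ has a minimum at $z^*$ with the positive definite Hessian $\|\zeta\|_*^2=\sum_i\zeta_i^2/z_i^*$. Comparing terms of second order, we find
\[
\|D\Psi(z^*)\zeta\|_*^2\le\|\zeta\|_*^2-\frac{2c}{M}|\zeta|^2 .
\]
So all eigenvalues of $D\Psi(z^*)$ have modulus less than one. In the coordinates $(z,Z,S)$ the matrix $DP$ is block triangular, and its other eigenvalues are $d$ and $0$.
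\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Changes of the units of time and concentration rescale $(T,m)$ and $(M,K)$, respectively. So it is enough to prove the assertion for one pair $(T,M)$. Take $\bar S=0$, and fix $K$, $M$, $z^*$ and $m$ as in the proof of Theorem \ref{thm:threshold}(ii). Constants may now depend on all these data.

We use the coordinates $p=(z,Z,S)$. Let $P_\infty$ be the map of the threshold protocol, with its fixed point $p^*=(z^*,M,\hat S)$, where $\hat S=(1-d)M$. Let $\sigma_T(p)$ be the nutrient left after time $T$. The map of the timed protocol is
\[
P_T(p)=\Big(\big(z_ie^{G_i(z;Z,S,\sigma_T(p))}\big)_i,\ dZ+(1-d)M,\ \hat S+d\,\sigma_T(p)\Big),
\]
and $P_\infty$ is given by the same formula with $\sigma_T$ replaced by $0$. Put
\[
\mathcal N_\eta=\{(z,Z,S): z\in\Sigma,\ |Z-M|\le\eta,\ |S-\hat S|\le\eta\},
\]
and let $\eta_0=\frac14M\min\{d,1-d\}$.

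We claim that $P_T\to P_\infty$ in $C^1(\mathcal N_{\eta_0})$ as $T\to\infty$. By \eqref{freq},
\[
T=\int_{\sigma_T(p)}^{S}\frac{A(s,p)}{s}\,ds,\qquad
\frac1{A(s,p)}=(Z-s)\sum_j\frac{z_j(s)m_j}{K_j+s}.
\]
The function $A$ is smooth and positive on the compact set where $p\in\mathcal N_{\eta_0}$ and $0\le s\le S$. It follows that $\sigma_T\le Ce^{-T/C}$ and $|D_pA|\le CA$. Differentiating the identity for $T$ with respect to $p$ then gives $|D\sigma_T|\le C(1+T)\sigma_T$. This proves the claim.

Since $p^*$ is linearly stable, there are a norm and a closed ball $\mathcal B$ about $p^*$, contained in the interior of $\mathcal N_{\eta_0}$, on which $\|DP_\infty\|<1$. Choose $\rho>0$, and then $\eta\in(0,\eta_0)$, so small that the following hold. The second condition can be met by \eqref{drop} and continuity.
\begin{itemize}
\item[(a)] Every point of $\mathcal N_\eta$ with $|z-z^*|\le\rho$ lies in $\mathcal B$.
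\item[(b)] $\langle z^*,G(z;Z,S,S_1)\rangle>0$ whenever $(z,Z,S)\in\mathcal N_\eta$, $|z-z^*|\ge\rho$ and $0\le S_1\le\eta$.
\end{itemize}
Then fix $T$ so large that, in addition:
\begin{itemize}
\item[(c)] $P_T$ maps $\mathcal B$ into its interior, and $\|DP_T\|<1$ on $\mathcal B$.
\item[(d)] $\sigma_T<\eta$ on $\mathcal N_\eta$, and $Tf_i(\eta)>L$ for all $i$.
\end{itemize}
Conditions (b)--(d) are strict inequalities on compact sets. With $z^*,\mathcal B,\rho,\eta$ and $T$ kept fixed, they remain true for all $(m,K)$ in an open neighborhood of the chosen parameters. For such parameters, (c) gives a linearly stable coexistence state in $\mathcal B$ that attracts $\mathcal B$.

Finally, take any positive orbit. By (d), a cycle that ends with $S\ge\eta$ multiplies $X$, transfer included, by at least a fixed factor greater than one. Since $X$ is bounded, infinitely many cycles end with $S<\eta$. In view of \eqref{total}, the orbit therefore enters $\mathcal N_\eta$, and by (d) it stays there. By (b) and compactness, each later cycle that starts with $|z-z^*|\ge\rho$ lowers $V$ by at least a fixed positive amount. As $V\ge0$, these cycles cannot go on forever without interruption. By (a) the orbit enters $\mathcal B$, and hence it converges to the coexistence state.
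\end{proof}

\section{Appendix}

\subsection{A coexistence state of saddle type for concave kinetics}
We show that Theorem \ref{thm:two} does not extend to all increasing, strictly concave kinetics. Fix a Monod function $f$ and a window $[a,a+L]$, with nutrient values $S_0>S_1>0$ at its ends. All integrals below are over this window.

The functions $1/f$ and $1/f^2$ are linearly independent on $(S_1,S_0)$. So there is $\psi_0\in C_c^\infty(S_1,S_0)$ with $\int\psi_0f^{-1}d\tau=0$ and $\int\psi_0f^{-2}d\tau=1$. Take $b>\int\psi_0^2f^{-2}d\tau$. Add to $\psi_0$ two narrow bumps of height $b$ at $S_0$ and $S_1$, and restore the first integral condition by a small multiple of a fixed bump inside $(S_1,S_0)$. The change is as small as we like in $L^2$. We thus obtain $\psi\in C_c^\infty(0,\infty)$ with
\[
\psi(S_0)=\psi(S_1)=b,\qquad \int\frac\psi f\,d\tau=0,\qquad \int\frac{\psi(\psi-b)}{f^2}\,d\tau<0 .
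\]

Let $f_2=f$ and $f_1=(1+\alpha)f+h\psi$. For small $\alpha$ and $h$, both functions are increasing and strictly concave. The solution of \eqref{scalar} with $z(a)=1/2$ satisfies
\[
u(a+L)-u(a)=\alpha L+O(\alpha^2+h^2).
\]
By the implicit function theorem it is a loop for some $\alpha=O(h^2)$. Taking its duration as $T$, we get a coexistence state of the timed protocol.

Column operations in \eqref{EC} give $\mathcal C=h\Delta_2(\psi-b)$, where $\Delta_2=f(S_0)-f(S_1)>0$. Also $E=1+O(h^2)$, $F=f+O(h)$ and $dz/d\tau=h\psi/(4f)+O(h^2)$. Therefore
\[
J=\frac{h^2\Delta_2}{4}\int\frac{\psi(\psi-b)}{f^2}\,d\tau+O(h^3),
\]
which is negative for small $h\ne0$. By Theorem \ref{thm:formula}, this coexistence state is a saddle.

\end{document}
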